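\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\begin{document}

\title{Counting threshold functions with minimum specification number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The specification number of a threshold Boolean function is the least number of points whose values distinguish it from all other threshold functions. For a function of $n$ variables it is at least $n+1$. Anthony, Brightwell and Shawe-Taylor conjectured that only nested functions attain this bound. Lozin, Razgon, Zamaraev, Zamaraeva and Zolotykh gave a counterexample for every $n\ge4$ and asked for a description of all functions attaining it. We prove that there are $2^{n^2-n\log_2n+O(n)}$ such functions. This is within a factor $2^{O(n)}$ of the number of all threshold functions, although we also show that their proportion tends to zero. Moreover, every threshold function of $n$ variables is a restriction of a function of $O(n\log n)$ variables with minimum specification number.
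\end{abstract}

\section{Introduction}

A Boolean function is a \emph{threshold function} if its true points can be cut off from its false points by a hyperplane. A teacher who wants to identify such a function $f$ to a learner presents the values of $f$ on a set of points, chosen so that no other threshold function agrees with them. The smallest size of such a set is the \emph{specification number} of $f$.

Hu \cite{Hu} proved that a function of $n$ variables always needs at least $n+1$ points. Write $\HH_n$ for the class of threshold functions of $n$ variables and $\TT_n$ for the subclass where $n+1$ points suffice. Anthony, Brightwell and Shawe-Taylor \cite{ABS} showed that $\TT_n$ contains the nested functions, of which there are $2^{O(n\log n)}$, and conjectured that it contains nothing else. Lozin, Razgon, Zamaraev, Zamaraeva and Zolotykh \cite{L17} refuted this with the functions
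\[
x_1x_2\vee x_1x_3\vee\dots\vee x_1x_{n-1}\vee x_2x_3\cdots x_n,\qquad n\ge4,
\]
and posed the problem of describing $\TT_n$. They also proved that the conjecture holds for positive threshold functions depending on all their variables if one counts \emph{extremal points} (maximal zeros and minimal ones) instead.

\paragraph*{Our contribution}
We determine the extent to which the conjecture fails. The first result (Theorem~\ref{th:univ}) says that every function in $\HH_n$ is a restriction of a function in $\TT_N$ with $N=O(n\log n)$. So having minimum specification number forbids no threshold restriction. The proof is explicit, and it also produces positive functions in $\TT_N$ with $2^{\Omega(N)}$ extremal points.

The second and main result (Theorem~\ref{th:main}) is that, for an absolute constant $C$,
\[
2^{-Cn}|\HH_n|\le|\TT_n|=o(|\HH_n|).
\]
In particular, $\log_2|\TT_n|=n^2-n\log_2n+O(n)$. For the lower bound we show that almost every set of $n-d$ points of the $n$-cube, where $d$ is a suitable constant, extends to a smallest possible specifying set after a constant number of variables is added.

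\paragraph*{Related work}
The theorem of \cite{L17} on extremal points was extended to all positive functions in \cite{L18}. The closest work on $\TT_n$ is \cite{L22}, which gives further counterexamples, operations leading from $\TT_n$ to $\TT_{n+1}$, and a description of $\TT_n$ for $n\le5$. Anthony \cite{A26} analyses these operations through the correspondence, observed by Zuev \cite{Z91}, between smallest specifying sets and facets in a hyperplane arrangement. He also proves that the average specification number is at most $2n$. We use this geometric language throughout. We are not aware of an earlier lower bound of the form $2^{\Omega(n^2)}$ for $|\TT_n|$.

Zuev \cite{Z89}, using a result of Odlyzko \cite{O}, proved $\log_2|\HH_n|\sim n^2$ by counting subspaces spanned by random points of the cube. Such subspaces are our starting point too. Kahn, Koml\'os and Szemer\'edi \cite{KKS} obtained $\log_2|\HH_n|=n^2-n\log_2n+O(n)$. For the asymptotics $|\HH_n|\sim2\binom{2^n-1}{n}$, and for the fact that a hyperplane spanned by random points of the cube usually contains no others, see Irmatov \cite{I20,I24} and Xie \cite{X}. These two facts reappear in Section~\ref{sec:upper} and are not claimed as new. The covering arguments of Section~\ref{sec:rows} adapt the method of Rudelson and Vershynin \cite{RV08,RV09}.

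\paragraph*{Organization of the paper}
Section~\ref{sec:pre} collects definitions and quoted results. Restrictions are treated in Section~\ref{sec:univ}, and the size of $\TT_n$ in Section~\ref{sec:count}. These two sections are independent. Open problems are listed in Section~\ref{sec:con}.

\section{Preliminaries}\label{sec:pre}

Let $B=\{0,1\}$. We write $e_i$ for the standard unit vectors, $\one$ for the all-ones vector, and $\|\cdot\|$ for the Euclidean norm and the associated operator norm. The set of integer vectors with all entries in $[-M,M]$ is denoted by $Q_M$; the dimension will be clear from the context.

\subsection{Threshold functions and specifying sets}

A function $f\colon B^n\to B$ is \emph{threshold} if some affine function is positive on $f^{-1}(1)$ and negative on $f^{-1}(0)$. It is \emph{positive} if it is non-decreasing in each variable. A \emph{restriction} of $f$ is obtained by fixing the values of some variables.

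\begin{definition}
A set $S\subseteq B^n$ \emph{specifies} $f\in\HH_n$ if no other function in $\HH_n$ agrees with $f$ on $S$. A point is \emph{essential} for $f$ if changing the value of $f$ at this point alone gives a threshold function.
\end{definition}

\begin{theorem}[\cite{Hu,C65,ABS}]\label{th:ess}
The essential points of $f\in\HH_n$ form its unique minimal specifying set, and there are at least $n+1$ of them.
\end{theorem}

Both of our constructions use the following test.

\begin{observation}\label{obs}
Prescribe signs at $N+1$ points of $B^N$. Suppose that some affine function has these signs, and that no affine function with these signs vanishes at a point of $B^N$. Then all such affine functions define the same $F\in\TT_N$, and the given points are the essential points of $F$.
\end{observation}

Indeed, these affine functions form a convex set, so their sign at each point of $B^N$ is constant. Hence the given points specify $F$, and Theorem~\ref{th:ess} applies.

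\subsection{Hyperplane arrangements}

In the $(n+1)$-dimensional space of affine functions on $\R^n$, each point of $B^n$ defines the hyperplane of functions vanishing at it. The chambers of this arrangement correspond to threshold functions, and their facets to essential points \cite{Z91,A26}. Thus $\TT_n$ corresponds to the simplicial chambers.

Schl\"afli's bound (see \cite{C65}) says that $m$ hyperplanes through the origin of $\R^k$ form at most $2\sum_{i<k}\binom{m-1}{i}$ chambers. In particular,
\begin{equation}\label{eq:sch}
|\HH_n|\le(2+o(1))\binom{2^n}{n}.
\end{equation}
Shannon proved that in a projective arrangement whose hyperplanes have no common point, each hyperplane contains a facet of a simplicial cell. Applied to the hyperplane at infinity, this gives the following.

\begin{theorem}[\cite{S}]\label{th:shannon}
A finite arrangement of affine hyperplanes in $\R^q$ whose normals span $\R^q$ has a chamber defined by $q$ of its hyperplanes with linearly independent normals.
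\end{theorem}

\subsection{Random matrices and concentration functions}

Random matrices have independent entries, uniform in $B$. Let $A$ be a random $r\times r$ matrix, with $r$ large, and let $J$ be the all-ones matrix. For a real random variable $\xi$ put $\mathcal L(\xi,\varepsilon)=\sup_t\Pr(|\xi-t|\le\varepsilon)$. We use the following known facts, in which $C$ is an absolute constant.
\begin{itemize}
\item[(F1)] $\|A-J/2\|\le C\sqrt r$ with probability $1-e^{-\Omega(r)}$ (see \cite{RV08}).
\item[(F2)] The least singular value of $A$ is at most $t/\sqrt r$ with probability at most $Ct+(2/3)^r$ \cite{T}. So $\|A^{-1}\|\le r$ with probability $1-o(1)$, and $\|A^{-1}\|\le2^r$ with probability $1-e^{-\Omega(r)}$.
\item[(F3)] For fixed $d\ge1$ and a random $r\times(r+d)$ matrix $X$, the distribution of $\Z^r/X\Z^{r+d}$ converges to a probability distribution on finite abelian groups \cite[Theorem 1.1 and the discussion after it]{NW}. So this group has order at most $r$ with probability $1-o(1)$.
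\item[(F4)] $\mathcal L(\xi,\varepsilon)\le C\varepsilon\int_0^{1/\varepsilon}|\E e^{2\pi i\theta\xi}|\,d\theta$ (Esseen's inequality \cite{E}).
\item[(F5)] If $\xi_1,\dots,\xi_r$ are independent and $\Pr(|\xi_j|\le\varepsilon)\le L\varepsilon$ for all $j$ and all $\varepsilon\ge\varepsilon_0$, then $\Pr(\sum\xi_j^2\le\varepsilon_0^2r)\le(CL\varepsilon_0)^r$ \cite[Lemma 2.2]{RV08}.
\item[(F6)] If $\xi_1,\dots,\xi_n$ are independent and $\mathcal L(\xi_j,\varepsilon)\le1-p$ for all $j$, then $\mathcal L(\sum\xi_j,\varepsilon)\le C/\sqrt{pn}$ (the Kolmogorov--Rogozin inequality, see \cite{E}).
\end{itemize}

\section{Restrictions of functions with minimum specification number}\label{sec:univ}

\begin{theorem}\label{th:univ}
Every function in $\HH_n$ is a restriction of a function in $\TT_N$ with $N=O(n\log n)$. If it has positive integer weights with sum $W$, then it is a restriction of a positive function in $\TT_N$ with $N=O(n+\log W)$.
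\end{theorem}

After negating some variables, every threshold function has positive integer weights with sum $n^{O(n)}$ \cite{M}. Negating variables preserves $\TT_N$, so it suffices to prove the second statement. We first show how to merge several threshold functions that share their weights.

\begin{lemma}\label{lem:sel}
Let $p_j,q_j\in B^m$ for $j\in[m]$, and let $\mathcal K=\{w: w\cdot p_j<w\cdot q_j\text{ for all }j\}$ be non-empty. Suppose that every $w\in\mathcal K$ has positive coordinates, that no value $w\cdot x$ with $x\in B^m$ lies strictly between $w\cdot p_j$ and $w\cdot q_j$ for any $j$, and that $w\cdot q_i+w\cdot q_j\le w\cdot\one$ for $i\ne j$. Then some positive $F\in\TT_{2m}$ has among its restrictions the indicator function of $\{x:w\cdot x>w\cdot p_j\}$, for all $j$ and $w\in\mathcal K$.
\end{lemma}
\begin{proof}
Write the affine functions of $(x,z)\in\R^m\times\R^m$ as
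\[
\ell(x,z)=w\cdot x-s+\sum_j(s-\theta_j)z_j .
\]
Require $\ell$ to be negative at $(\one,0)$ and at each $(p_j,e_j)$, and positive at each $(q_j,e_j)$. These $2m+1$ conditions say that $s>w\cdot\one$ and $w\cdot p_j<\theta_j<w\cdot q_j$. They can be satisfied, and they make the coefficients of all variables positive. They imply $\ell(x,0)<0$ and $\ell(x,e_j)=w\cdot x-\theta_j\ne0$ for all $x\in B^m$. If $z_i=z_j=1$ with $i\ne j$, then $\ell(x,z)\ge s-\theta_i-\theta_j>0$. Observation~\ref{obs} gives $F$, and the restrictions are obtained by fixing $z=e_j$.
\end{proof}

Let $f(x)=0$ if and only if $\sum_{i=1}^n\omega_ix_i\le t$, where the $\omega_i$ are positive integers with sum $W$ and $t\in[-1,W]$ is an integer.

\begin{claim}\label{cl:base}
There are $L=O(n+\log W)$, an integer vector $V=(V_0,\dots,V_L)$ with $V_0=1$ and all other entries at least $2$, and points $p_i,q_i\in B^{L+1}$ for $i\in[L]$, such that:
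\begin{itemize}
\item[(a)] the solutions $x\in B^{L+1}$ of $V\cdot x=V\cdot p_i$ are exactly $p_i$ and $q_i$;
\item[(b)] if $w_0=1$, then $\|w-V\|_1\le2^{O(L)}\max_i|w\cdot(q_i-p_i)|$;
\item[(c)] $f$ is a restriction of every function that equals $0$ where $V\cdot x<V\cdot p_L$ and $1$ where $V\cdot x>V\cdot p_L$.
\end{itemize}
\end{claim}
\begin{proof}
Put $k=n+1$, $\omega_k=-W$ and $L=k+b$, where $b$ is least with $2^{b-1}>2W$. Put $\omega_i=0$ for $k<i\le L$, and let $V_i=2^{i-1}+2^k\omega_i$ for $i\in[L]$. Here $V_k\le-2$. We correct this sign at the end by negating $x_k$, which preserves (a)--(c).

Let $\gamma_i=\omega_i-\sum_{1\le l<i}\omega_l$. Then $V_i-\sum_{0\le l<i}V_l=2^k\gamma_i$, with $|\gamma_i|\le2W$, and $\gamma_i=0$ for $i>k$. Let $\rho_i$ be the binary expansion of $|\gamma_i|$, written in coordinates $k+1,\dots,L$ and multiplied by the sign of $\gamma_i$. The vector
\[
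d_i=e_i-\sum_{0\le l<i}e_l-\rho_i
\]
is non-zero, lies in $Q_1$ and is orthogonal to $V$. Let $q_i$ and $p_i$ be its positive and negative parts.

The numbers $V_1,\dots,V_L$ have distinct $2$-adic valuations, hence distinct subset sums. So $V\cdot x$ takes each value at most twice, which proves (a).

For (b), let $\Delta=w-V$ and $s=\Delta_1+\dots+\Delta_k$, and recall that $\Delta_0=0$. Write $\approx$ for equality up to $2^{O(L)}\max_i|\Delta\cdot d_i|$. Induction using $d_{k+1},\dots,d_L$ gives $\Delta_{k+1+j}\approx2^js$, so $\rho_i\cdot\Delta\approx\gamma_is$. Induction using $d_1,\dots,d_k$ then gives $\Delta_i\approx\omega_is$ for $i\le k$. Summing yields $s\approx0$, and hence $\Delta\approx0$.

For (c), note that $V\cdot p_L=V_L=2^k2^{b-1}$. Fix $x_0=0$ and $x_k=1$, and let the last $b$ variables encode the number $2^{b-1}+W-t-1$. Then
\[
V\cdot x-V_L=2^k\Big(\sum_{i=1}^n\omega_ix_i-t-1\Big)+\Big(2^{k-1}+\sum_{i=1}^n2^{i-1}x_i\Big).
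\]
The last bracket lies strictly between $0$ and $2^k$. So the expression is positive on the true points of $f$ and negative on its false points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:univ}]
To the $L+1$ \emph{base} variables, with weights $w=(w_0,\dots,w_L)$, add variables with weights $u_1,\dots,u_I$, $g_0,\dots,g_L$, $h_0,h_1$. Put $U=\sum_ju_j$ and consider the system
\begin{align*}
&\text{(S1)}\ \ w\cdot p_i<w\cdot q_i\quad(i\in[L]), &&\text{(S5)}\ \ w\cdot\one+U<g_0,\\
&\text{(S2)}\ \ w\cdot q_i+g_{i-1}<w\cdot p_i+g_i\quad(i\in[L]), &&\text{(S6)}\ \ w\cdot\one+U+\textstyle\sum_ig_i<h_0,\\
&\text{(S3)}\ \ g_L<g_0+u_1, &&\text{(S7)}\ \ h_0+U<h_1,\\
&\text{(S4)}\ \ u_1+\dots+u_{j-1}<u_j\quad(2\le j\le I), &&\text{(S8)}\ \ h_1+U<h_0+w_0.
\end{align*}
It has $2L+I+4$ unknowns and as many inequalities, each comparing two subset sums. To solve it with $w_0=1$, choose the $u_j$ satisfying (S4) with $U<1/2$, then small positive differences $g_i-g_{i-1}$, then still smaller positive values $w\cdot(q_i-p_i)$, and finally $g_0,h_0,h_1$. The values $w\cdot(q_i-p_i)$ can be prescribed freely by Claim~\ref{cl:base}(b).

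Every solution satisfies
\[
0<w\cdot(q_i-p_i)<g_i-g_{i-1}\le g_L-g_0<u_1,\qquad 2^{I-1}u_1\le U<w_0/2 .
\]
Scale it so that $w_0=1$. For a suitable $I=O(L)$ we get $u_1\le0.1$ and, by Claim~\ref{cl:base}(b), $\|w-V\|_1\le0.1$. Thus all $w_i\ge1$, the smallest weight is $u_1>0$, and
\begin{equation}\label{eq:gap}
V\cdot x<V\cdot y\quad\Longrightarrow\quad w\cdot x+U+u_1<w\cdot y\qquad(x,y\in B^{L+1}).
\end{equation}

We check that no subset sum lies strictly between the two sides of an inequality. For (S4)--(S6), each weight absent from the left side is at least the right side. For (S3), a sum in between must use exactly one $g_l$. This weight alone is at most $g_L$, and together with any other weight it is at least $g_0+u_1$. For (S7) and (S8), a sum in between must consist of one $h_l$ and some $u_j$, so it lies in $[h_0,h_0+U]\cup[h_1,h_1+U]$, which misses both gaps.

For (S1), a sum in between uses no $g_l$ and no $h_l$. For (S2), it uses exactly one $g_l$ and no $h_l$. In both cases \eqref{eq:gap} and Claim~\ref{cl:base}(a) force its base part to be $p_i$ or $q_i$. If it uses some $u_j$, it exceeds the right side. This settles (S1). In (S2), a sum using no $u_j$ is at most the left side if $l<i$, and at least the right side if $l\ge i$.

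The two largest right sides are $h_1$ and $h_0+w_0$, and their sum is at most the total weight. So Lemma~\ref{lem:sel} applies. By \eqref{eq:gap} and Claim~\ref{cl:base}(c), the restriction belonging to (S1) with $i=L$ restricts further to $f$.
\end{proof}

\begin{corollary}
For infinitely many $N$ there is a positive function in $\TT_N$ with $2^{\Omega(N)}$ extremal points.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{th:univ} to the majority function of $n$ variables, for which $N=O(n)$. Every minimal one of a restriction of a positive function $F$ is the projection of a minimal one of $F$.
\end{proof}

\section{The number of functions with minimum specification number}\label{sec:count}

This section is devoted to our main result.

\begin{theorem}\label{th:main}
There is a constant $C$ such that $|\TT_n|\ge2^{-Cn}|\HH_n|$ for all $n\ge1$, and
\[
\log_2|\TT_n|=n^2-n\log_2n+O(n).
\]
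On the other hand, $|\TT_n|/|\HH_n|\to0$ as $n\to\infty$.
\end{theorem}

The lower bound takes three steps. In Section~\ref{sec:rows} we study the bounded integer vectors near the span of $n-O(1)$ random points of $B^n$. In Section~\ref{sec:cone} we use these points and $O(1)$ further ones to define a simplicial cone of weights that is exponentially thin. In Section~\ref{sec:chamber} we extend the cone to a chamber in $n+O(1)$ variables. The upper bound is proved in Section~\ref{sec:upper}. Throughout, $n$ and $r$ are sufficiently large in terms of all constants.

\subsection{The structure of a random row space}\label{sec:rows}

Let $A$ be a random $r\times r$ matrix, and let $b$ be uniform in $B^r$. Call a non-zero $y\in\R^r$ \emph{$\kappa$-irregular} if $\mathcal L(y\cdot b,2^{-r})\le e^{-\kappa r}$ and no non-zero real multiple of $y$ of length less than $e^{\kappa r}$ lies in $\Z^r$.

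\begin{lemma}\label{lem:struct}
For every $M\ge1$ there are $R,\kappa>0$ such that the following holds with probability $1-e^{-\Omega(r)}$. The matrix $A$ is invertible, and for every $a\in Q_M$ we have $aA^{-1}=z+y$, where $z\in\Z^r$, $\|z\|\le R$, and $y$ is zero or $\kappa$-irregular.
\end{lemma}

As in \cite{RV08}, call $y\ne0$ \emph{$\beta$-compressible} if it is within $\beta\|y\|$ of a vector with at most $\beta r$ non-zero coordinates. We treat such vectors and the remaining ones separately, using the following remark in both cases. A set of diameter at most $\delta$ in $\R^r$ can be \emph{refined} into $O(\sqrt r)$ parts, in each of which the coordinate sum varies by at most $\delta$. On the event in (F1), any $y,y'$ in the same part satisfy $\|(y-y')A\|=O(\delta\sqrt r)$.

\begin{claim}\label{cl:comp}
For every $R>0$ there are $\beta,\eta\in(0,1/2)$ such that, with probability $1-e^{-\Omega(r)}$, every $\beta$-compressible $y$ with $\|y\|_\infty\le1/2$ and $1/r\le\|y\|\le R$ satisfies $\dist(yA,\Z^r)\ge\eta\sqrt r\|y\|$.
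\end{claim}
\begin{proof}
Fix $y$, let $b'$ be an independent copy of $b$, and put $\xi=\dist(y\cdot(b-b'),\Z)$. Then
\[
2\pi^2\E\xi^2\ge1-\E\cos\big(2\pi y\cdot(b-b')\big)=1-\prod_i\cos^2(\pi y_i)\ge1-e^{-\|y\|^2},
\]
while $\E\xi^4\le\E(y\cdot(b-b'))^4\le3\|y\|^4$. The Paley--Zygmund and triangle inequalities give $\Pr(\dist(y\cdot b,\Z)\ge\eta'\|y\|)\ge\eta'$ for some $\eta'=\eta'(R)>0$. The columns of $A$ are independent. So by Chernoff's bound there is $\eta=\eta(R)>0$ such that $\dist(yA,\Z^r)\ge2\eta\sqrt r\|y\|$ with probability at least $1-e^{-\eta r}$.

Divide the vectors in question into $O(\log r)$ ranges $s\le\|y\|\le2s$. By choosing a support and covering a ball on it, split each range into $e^{O(\beta\log(1/\beta)r)}$ sets of diameter $O(\beta s)$. Refine these sets and take one vector from each part. For small $\beta$, the union bound gives the estimate above for all chosen vectors. Passing to another vector of the same part costs $O(\beta s\sqrt r)$, which proves the claim if $\beta$ is small enough.
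\end{proof}

For a unit vector $x$ and $\beta,\mu\in(0,1/2)$, the least common denominator of \cite{RV09} is
\[
D(x)=\inf\{\theta>0:\dist(\theta x,\Z^r)<\min(\beta\theta,\mu\sqrt r)\}.
\]
Since $|\E e^{2\pi i\theta x\cdot b}|=\prod_j|\cos\pi\theta x_j|\le e^{-\dist(\theta x,\Z^r)^2}$, fact (F4) gives
\begin{equation}\label{eq:ball}
\mathcal L(x\cdot b,\varepsilon)=O\big(\varepsilon/\beta+e^{-\mu^2r}\big)\qquad\text{for }\varepsilon\ge1/D(x).
\end{equation}

\begin{claim}\label{cl:incomp}
For every $\beta$ and $M$ there is $\mu$ such that the following holds with probability $1-e^{-\Omega(r)}$. If a unit vector $x$ is not $\beta$-compressible and $xA$ is a real multiple of a vector in $Q_M$, then $D(x)\ge e^{\mu^2r}$.
\end{claim}
\begin{proof}
If $\|\theta x-z\|<\beta\theta$ with $z\in\Z^r$, then $z$ has more than $\beta r$ non-zero coordinates, and $\|z\|\le2\theta$. Hence $D(x)\ge\sqrt{\beta r}/2$. It suffices to exclude $O(r)$ ranges $D\le D(x)<2D$ with $\sqrt{\beta r}/2\le D\le e^{\mu^2r}$.

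Fix a range and put $\varepsilon=\mu\sqrt r/D$. The constants $C_1,C_2,C_3$ below depend only on $\beta$. Every unit vector in the range is within $2\varepsilon$ of $z/\|z\|$ for some non-zero $z\in\Z^r$ with $\|z\|\le4D$. By comparing volumes, there are at most $(C_1D/\sqrt r)^r$ such $z$. Refine the resulting sets and choose a vector $x'$ of the range from each part.

The vector $xA$ has length at most $r$ and lies on one of at most $(2M+1)^r$ fixed lines. So it is within $\varepsilon\sqrt r$ of one of $O(D/\mu)(2M+1)^r$ fixed points $t$. On the event in (F1), some pair $x',t$ therefore satisfies $\|x'A-t\|\le C_2\varepsilon\sqrt r$. Since $\varepsilon\ge1/D\ge e^{-\mu^2r}$, estimate \eqref{eq:ball} and (F5) bound the probability of this, for a given pair, by $(C_3\varepsilon)^r$. The sum over all pairs is
\[
O(\sqrt rD/\mu)\,\big((2M+1)C_1C_3\mu\big)^r .
\]
As $D\le2^r$, this is $e^{-\Omega(r)}$ for small $\mu$.
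\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:struct}]
Invertibility follows from (F2). Claim~\ref{cl:comp} with $R=1/2$ and scaling give $\beta_1,\eta_1$ such that $\|xA\|\ge\eta_1\sqrt r\|x\|$ for all $\beta_1$-compressible $x$. Apply Claim~\ref{cl:comp} again with $R_1=M/\eta_1$, taking $\beta\le\beta_1$. Then apply Claim~\ref{cl:incomp} with this $\beta$ and $M_1=M+4R_1^2$.

Let $a\ne0$ and $c=aA^{-1}$. If $c$ is not $\beta$-compressible, put $z=0$ and $y=c$. Otherwise $\|c\|\le R_1$. In this case let $z$ be a nearest integer vector and $y=c-z$, so that $\|y\|\le R_1$, $\|y\|_\infty\le1/2$ and $\|z\|\le2R_1$.

In both cases $yA\in Q_{M_1}$. Suppose $y\ne0$. Then $yA\ne0$, so $\|y\|\ge1/r$. Also $y$ is not $\beta$-compressible; in the second case this follows from Claim~\ref{cl:comp}. Hence $D(y/\|y\|)\ge e^{\mu^2r}$. Together with \eqref{eq:ball} for $\varepsilon=e^{-\mu^2r}\ge r2^{-r}$, this shows that $y$ is $\mu^2/2$-irregular.
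\end{proof}

Now fix $d\ge1$, let $n=r+d$, and let $X=(A\mid E)$ be a random $r\times n$ matrix. For $a=(a',a'')\in\R^r\times\R^d$ define
\[
c(a)=a'A^{-1}\in\R^r,\qquad\varphi(a)=a''-c(a)E\in\R^d .
\]
The kernel of $\varphi$ is the row space of $X$, and for every $w=(w',w'')$,
\begin{equation}\label{eq:coord}
a\cdot w=c(a)\cdot Xw+\varphi(a)\cdot w''.
\end{equation}

\begin{lemma}\label{lem:rows}
For every $M\ge1$ there are $R$ and $d_0=d_0(M)\ge2$ such that, for each fixed $d\ge1$:
\begin{itemize}
\item[(a)] with probability $1-o(1)$, every $a\in Q_M$ with $\varphi(a)=0$ has $c(a)\in\Z^r$ and $\|c(a)\|\le R$;
\item[(b)] if $d\ge d_0$, then with probability $1-e^{-\Omega(r)}$, every $a\in Q_M$ with $\|\varphi(a)\|\le2^{-r}$ has $c(a)\in\Z^r$ and $\varphi(a)=0$;
\item[(c)] with probability $1-o(1)$, for every $a\in Q_M$ with $c(a)\notin\Z^r$, fewer than $d_0$ coordinates of $c(a)$ have absolute value at most $8^{-r}$.
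\end{itemize}
\end{lemma}
\begin{proof}
Write $c(a)=z+y$ as in Lemma~\ref{lem:struct}.

(a) By (F2) and (F3), we may assume that $\|A^{-1}\|\le r$ and that $\Z^r/X\Z^n$ has order $h\le r$. Since $c(a)X=a$ is integral and $h\Z^r\subseteq X\Z^n$, the vector $hc(a)$ is integral. So $hy$ is an integer vector of length $r^{O(1)}$, which forces $y=0$.

(b) Fix $A$, and fix $a'$ for which $y\ne0$. Suppose $\|\varphi(a)\|\le2^{-r}$ for some $a''\in Q_M$. Then for each column $b$ of $E$, the number $y\cdot b$ is within $2^{-r}$ of an integer of absolute value at most $M+R^2$. This has probability at most $((2M+2R^2+1)e^{-\kappa r})^d$. For $d$ large in terms of $M$, the sum over the at most $(2M+1)^r$ choices of $a'$ is $e^{-\Omega(r)}$. If instead $y=0$, then $c(a)$ and $\varphi(a)$ are integral, and the conclusion holds.

(c) For a set $I$ of $d_0$ rows, delete these rows from $A$. This leaves a random $(r-d_0)\times r$ matrix, with its own map $\varphi_I$. There are $r^{O(1)}$ sets $I$. So with probability $1-o(1)$ all these matrices satisfy (b) and, by (F2), $\|\varphi_I\|\le r^{O(1)}2^r$. Suppose $|c(a)_i|\le8^{-r}$ for all $i\in I$. Then $a'=c(a)A$ is within $d_0\sqrt r\,8^{-r}$ of the kernel of $\varphi_I$, so $\|\varphi_I(a')\|\le2^{-r}$. By (b), $a'$ is an integer combination of rows of $A$, that is, $c(a)\in\Z^r$.
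\end{proof}

\begin{corollary}\label{cor:rows}
Fix $d,M\ge1$. With probability $1-o(1)$, the row space of $X$ contains only $n^{O(1)}$ vectors of $Q_M$, each non-zero one has at least $n/3$ non-zero coordinates, and the only points of $B^n$ among them are $0$ and the rows of $X$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:rows}(a), we need only consider the $n^{O(1)}$ vectors $zX$ with $z\in\Z^r$ and $0<\|z\|\le R$. The coordinates of $zX$ are independent. Each is non-zero with probability at least $1/2$. Unless $z$ is some $e_i$, each lies outside $B$ with probability at least $2^{-R^2}$. Chernoff's bound and the union bound finish the proof.
\end{proof}

\subsection{A thin simplicial cone}\label{sec:cone}

Fix $d=d_0(1)$. Let $M\ge2$ be an integer constant, to be chosen in Lemma~\ref{lem:thin}, and put $\delta=M^{-n/d}$. The letter $K$ denotes constants that may change from line to line but \emph{do not depend on $M$}.

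Call $X$ \emph{typical} if:
\begin{itemize}
\item $\|A^{-1}\|\le r$, no row equals $\one$, and every column sum is within $r^{2/3}$ of $r/2$;
\item the conclusion of Lemma~\ref{lem:rows}(b) holds for $Q_1$;
\item the conclusions of Lemma~\ref{lem:rows}(c) and Corollary~\ref{cor:rows} hold for $Q_M$.
\end{itemize}
A proportion $1-o(1)$ of all matrices are typical. Fix a typical $X$, denote its rows by $x^1,\dots,x^r$, and put $x^0=0$. Let $Y$ be the set of vectors of $Q_1$ outside the row space. Then $2^{-n}\le\|\varphi(y)\|\le K^n$ for $y\in Y$. The set $Y$ contains every point of $B^n$ other than $x^0,\dots,x^r$, and in particular $\one$ and all $e_l$.

\begin{claim}\label{cl:a}
There is $a\in Q_{M+d_0(M)+2}$ with $0<\|\varphi(a)\|\le\delta$ such that the coordinates $c_1,\dots,c_r$ of $c(a)$ and the number $c_0=-\sum_{i\ge1}c_i$ all have absolute value at least $8^{-r}$.
\end{claim}
\begin{proof}
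On $\{0,\dots,M\}^n$ the map $\varphi$ takes each value at most $n^{O(1)}$ times, and its values lie in a ball of radius $n^{O(1)}$ in $\R^d$. So two distinct values are within $n^{O(1)}(M+1)^{-n/d}\le\delta$ of each other. Subtracting gives $a\in Q_M$ with $0<\|\varphi(a)\|\le\delta<1$. Hence $c(a)\notin\Z^r$, and $|c_i|\le8^{-r}$ for fewer than $d_0(M)$ indices $i\ge1$.

For each such $i$ add $x^i$ to $a$. This increases $c_i$ by $1$ and does not change $\varphi(a)$. Finally add $tx^1$, with $t\in\{0,1,2\}$ chosen so that $|c_1+t|\ge1/2$ and $|c_0-t|\ge1/2$. Each of these two conditions excludes at most one $t$.
\end{proof}

Next we find a direction that is far from orthogonal to every $\varphi(y)$, $y\in Y$, and is determined by bounded integer equations.

\begin{claim}\label{cl:v}
There are $\lambda^*\in\R^d$ and $a_1,\dots,a_{d-1}\in Q_{d+3}$ such that:
\begin{itemize}
\item[(a)] $1\le\|\lambda^*\|\le K^n$, $\varphi(a)\cdot\lambda^*>0$, and $|\varphi(y)\cdot\lambda^*|\ge1$ for all $y\in Y$;
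\item[(b)] $\varphi(a_j)\cdot\lambda^*=0$ for all $j<d$, and $\dist(\lambda,\R\lambda^*)\le K^n\max_{j<d}|\varphi(a_j)\cdot\lambda|$ for all $\lambda\in\R^d$.
\end{itemize}
\end{claim}
\begin{proof}
Choose signs $s_l=\pm1$ with $s_l\varphi(a)_l\ge0$ for $l\in[d]$. Choose $\lambda$ so that the $s_l\lambda_l$ are independent and uniform in $[0,7^n]$. For each $y\in Y$ we have $\Pr(|\varphi(y)\cdot\lambda|<d+1)=O((2/7)^n)$. Since $|Y|\le3^n$, we can fix a starting point $\lambda$ for which none of these events occurs. Let $Y^+$ consist of the $y\in Y$ with $\varphi(y)\cdot\lambda>0$ at this point. Then $Y=Y^+\cup-Y^+$. The vector $s_le_{r+l}$ belongs to $Y^+$, and its form $\varphi(y)\cdot\lambda$ is $s_l\lambda_l$.

We move $\lambda$ in $d$ steps. Before step $j$ we have vectors $y_1,\dots,y_{j-1}\in Y^+$, and
\[
\sum_ls_l\lambda_l\le d7^n,\qquad\varphi(y)\cdot\lambda\ge d+2-j\quad(y\in Y^+).
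\]
Take a unit vector $\xi$ orthogonal to $\varphi(y_1),\dots,\varphi(y_{j-1})$ with $\sum_ls_l\xi_l\le0$. Then $s_l\xi_l\le-1/(2d)$ for some $l$. Put $L=2d^27^n$, and call $y\in Y^+$ \emph{steep} if $\varphi(y)\cdot\xi\le-1/L$. Move $\lambda$ in direction $\xi$ until the first moment when a steep vector, which we name $y_j$, has $\varphi(y_j)\cdot\lambda=d+2-j$. The steep vector $s_le_{r+l}$ shows that the distance travelled is at most $L$. So the values of the vectors that are not steep drop by at most $1$, and the displayed conditions hold for $j+1$.

Let $\lambda^*$ be the final point. All $y\in Y^+$ have $\varphi(y)\cdot\lambda^*\ge1$, and in particular $s_l\lambda^*_l\ge1$ for all $l$. This gives (a).

We also have $\varphi(y_j)\cdot\lambda^*=d+2-j$, and each $\varphi(y_j)$ is at distance at least $1/L$ from the span of the preceding ones. Thus the matrix $G$ with rows $\varphi(y_j)$ has $|\det G|\ge L^{-d}$, and so $\|G^{-1}\|\le K^n$. Put $a_j=2y_j-(d+2-j)y_d$, so that $\varphi(a_j)\cdot\lambda^*=0$. For any $\lambda$ and $t=\varphi(y_d)\cdot\lambda/2$, the entries of $G(\lambda-t\lambda^*)$ are $\varphi(a_j)\cdot\lambda/2$ for $j<d$, and $0$. This proves (b).
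\end{proof}

Let $v\in\R^n$ be defined by $Xv=0$ and $v''=\lambda^*$. By \eqref{eq:coord},
\begin{equation}\label{eq:margin}
|v\cdot y|\ge1\qquad(y\in Y).
\end{equation}
Put $a_d=a-a_1-\dots-a_{d-1}$. Fix $m\ge2$, depending only on $d$ and $M$, such that all $a_j$ lie in $Q_{m-1}$.

We now express the inequalities $a_j\cdot w>0$ by Boolean points, using $k=dm^2+1$ new variables. Arrange them into $d$ square blocks of size $m\times m$ and one separate variable. Let $\mathcal R_j\subset B^k$ and $\mathcal C_j\subset B^k$ consist of the indicator vectors of the rows and of the columns of block $j$, respectively. Let $z_0$ be the indicator vector of the separate variable, and let $Z$ be the set of all these $2md+1$ points.

\begin{claim}\label{cl:Z}
The affine hull of $Z$ contains no other point of $B^k$. The values on $Z$ of an affine function $\theta$ on $\R^k$ are subject only to the equations
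\begin{equation}\label{eq:block}
\sum_{z\in\mathcal R_j}\theta(z)=\sum_{z\in\mathcal C_j}\theta(z)\qquad(j\in[d]).
\end{equation}
\end{claim}
\begin{proof}
At a point of the affine hull, each block is a matrix of the form $(\alpha_i+\beta_l)$. Moreover, the sum of all block entries plus $m$ times the separate coordinate equals $m$. If $(\alpha_i+\beta_l)$ has entries in $B$, then $\alpha$ or $\beta$ is constant, so the ones form a union of rows or a union of columns. This proves the first statement. The second holds because $(\alpha_i+\beta_l)$ is the zero matrix only when all $\alpha_i$ and $-\beta_l$ are equal.
\end{proof}

Choose points $x_z\in B^n$, for $z\in Z\setminus\{z_0\}$, with
\begin{equation}\label{eq:dec}
\sum_{z\in\mathcal R_j}x_z-\sum_{z\in\mathcal C_j}x_z=a_j\qquad(j\in[d]).
\end{equation}
The choice will be made more specific in Claim~\ref{cl:gen}. Consider the space of pairs $(w,\theta|_Z)$ with $w\in\R^n$ and $\theta$ affine. Its dimension is $n+1+d(2m-1)=r+1+2md$. Define the same number of linear forms on it, called \emph{slacks}:
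\[
\tau_i=-\operatorname{sign}(c_i)\,\big(w\cdot x^i-\theta(z_0)\big)\quad(0\le i\le r),\qquad
\tau_z=\begin{cases}w\cdot x_z-\theta(z),&z\in\mathcal R_j,\\ \theta(z)-w\cdot x_z,&z\in\mathcal C_j.\end{cases}
\]
Let $P$ be the cone on which all slacks are positive.

\begin{lemma}\label{lem:thin}
If $M$ is a sufficiently large constant, then $P$ is non-empty, and each point of $P$ has a positive multiple for which $\|w-v\|_1$ and all slacks are at most $2^{-n}$.
\end{lemma}
\begin{proof}
By \eqref{eq:block} and \eqref{eq:dec}, the slacks of block $j$ sum to $a_j\cdot w$. Since $\sum_{i=0}^rc_i=0$, we also have $c(a)\cdot Xw=-\sum_{i=0}^r|c_i|\tau_i$. So \eqref{eq:coord} becomes
\begin{equation}\label{eq:key}
\sum_{i=0}^r|c_i|\tau_i+\sum_{z\in Z\setminus\{z_0\}}\tau_z=\varphi(a)\cdot w''.
\end{equation}

Suppose that all slacks vanish. Then $Xw=0$ and $\varphi(a_j)\cdot w''=0$ for all $j\in[d]$. Claim~\ref{cl:v} gives $w''=0$, and hence $w=0$ and $\theta|_Z=0$. Thus the slacks are a system of coordinates, and $P\ne\emptyset$.

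Take a non-zero point of the closure $\overline P$. By \eqref{eq:key} we have $w''\ne0$, so we can scale the point to have $\|w''\|=\|\lambda^*\|$. Then \eqref{eq:key} and Claim~\ref{cl:a} bound every slack and every $a_j\cdot w$ by $K^n\delta$. Consequently $\|Xw\|\le K^n\delta$. For $j<d$ we have $a_j\in Q_{d+3}$, so \eqref{eq:coord} gives $|\varphi(a_j)\cdot w''|\le K^n\delta$. By Claim~\ref{cl:v}(b), $w''$ is within $K^n\delta$ of $\lambda^*$ or of $-\lambda^*$. Since $w'=A^{-1}(Xw-Ew'')$, one of $\|w-v\|_1$ and $\|w+v\|_1$ is at most $K^n\delta$.

As $K$ does not depend on $M$, we can choose $M$ so that $K^n\delta\le2^{-n}$. The same alternative then holds throughout the connected set $\overline P\setminus\{0\}$. This set contains a point with $w=v$: let one slack of block $d$ equal $a_d\cdot v=\varphi(a)\cdot\lambda^*>0$ and let all other slacks vanish. So the first alternative holds.
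\end{proof}

From now on $M$, $m$ and $k$ are absolute constants.

\subsection{From the cone to a threshold function}\label{sec:chamber}

Write the affine functions on $\R^n\times\R^k$ as $w\cdot x-\theta(z)$. The cone $P$ will determine their signs on $B^n\times Z$. For $z\notin Z$ we will keep $\theta(z)$ outside the interval between
\[
s_-(w)=\min_{x\in B^n}w\cdot x\qquad\text{and}\qquad s_+(w)=\max_{x\in B^n}w\cdot x .
\]

By \emph{data} we mean a triple $(\theta|_Z,s_-,s_+)$, where $\theta|_Z$ satisfies \eqref{eq:block} and $s_\pm\in\R$. The affine functions $\theta$ extending $\theta|_Z$ form an affine space, whose dimension $q$ is a constant. In it consider the hyperplanes
\begin{equation}\label{eq:far}
\theta(z)=s_-,\qquad\theta(z)=s_+\qquad(z\in B^k\setminus Z).
\end{equation}
They are indeed hyperplanes by Claim~\ref{cl:Z}. Their normals do not depend on the data, and they span because $\theta$ is determined by its values on $B^k$.

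Any $q$ equations \eqref{eq:far} with independent normals have a unique solution $\theta$, which depends linearly on the data. At this solution, each difference $\theta(z)-s_\pm$ is a linear form in the data. Let $\Lambda$ be the set of all non-zero forms obtained in this way. It is finite and depends only on $d$ and $m$. Each of its forms vanishes when all entries of the data are equal.

\begin{claim}\label{cl:gen}
The points $x_z$ in \eqref{eq:dec} can be chosen so that:
\begin{itemize}
\item[(a)] $x-x_z\in Y$ for all $z\in Z\setminus\{z_0\}$ and $x\in B^n\setminus\{x_z\}$;
\item[(b)] every $\ell\in\Lambda$ has absolute value at least $1/n$ at the data $\theta(z_0)=0$, $\theta(z)=v\cdot x_z$, $s_\pm=s_\pm(v)$.
\end{itemize}
\end{claim}
\begin{proof}
Independently for each block $j$ and each $l\in[n]$, choose the $l$-th coordinates of the $2m$ points of the block uniformly among the patterns allowed by \eqref{eq:dec}. Let $z\in\mathcal R_j$ and $z'\in\mathcal C_j$. Since $a_j\in Q_{m-1}$, some allowed pattern has zeros at $z$ and $z'$, and changing both to ones gives another allowed pattern. Each has probability at least $p=4^{-m}$.

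If (a) fails, then some $x-x_z$ is one of the $n^{O(1)}$ non-zero vectors of $Q_1$ in the row space. Such a vector determines at least $n/3$ coordinates of $x_z$. So (a) fails with probability at most $n^{O(1)}(1-p)^{n/3}=o(1)$.

For (b), suppose first that $\ell$ depends on the values of $\theta$ in some block $j$. The vectors $e_z+e_{z'}$ with $z\in\mathcal R_j$ and $z'\in\mathcal C_j$ span the solutions of \eqref{eq:block} in that block. So $\ell$ has a value $\gamma\ne0$ on one of them. The random value of $\ell$ is a constant plus a sum of $n$ independent terms, one for each $l$. Given the other blocks, the two patterns above produce values of the $l$-th term that differ by $|\gamma v_l|$, and $|v_l|\ge1$ by \eqref{eq:margin}. By (F6), $\Pr(|\ell|\le|\gamma|/3)=O(n^{-1/2})$.

Otherwise $\ell=\gamma_0\theta(z_0)+\gamma_-s_-+\gamma_+s_+$. The coefficients sum to zero, so $\gamma_-$ and $\gamma_+$ are not both zero. The value of $\ell$ is
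\[
\tfrac12(\gamma_++\gamma_-)\,v\cdot\one+\tfrac12(\gamma_+-\gamma_-)\,\|v\|_1 .
\]
By \eqref{eq:margin}, $|v\cdot\one|\ge1$. Also $v$ is orthogonal to the sum of the rows of $X$, whose entries are within $r^{2/3}$ of $r/2$. Hence $|v\cdot\one|=o(\|v\|_1)$. So the value is bounded away from zero, whether or not $\gamma_+=\gamma_-$.

Thus a random choice satisfies (a) and (b) with probability $1-o(1)$.
\end{proof}

\begin{lemma}\label{lem:F}
For every typical $X$ there is $F\in\TT_{n+k}$ whose essential points in $B^n\times\{z_0\}$ are exactly $(x^0,z_0),\dots,(x^r,z_0)$.
\end{lemma}
\begin{proof}
Choose the $x_z$ by Claim~\ref{cl:gen}. Together with Lemma~\ref{lem:thin} and \eqref{eq:margin}, this gives three properties that hold throughout $P$.
\begin{itemize}
\item[(i)] $w\cdot x-\theta(z)\ne0$ on $B^n\times Z$. At the points $(x^i,z_0)$ and $(x_z,z)$ this number is a slack, up to sign. At any other point it is, after scaling, within $2^{1-n}$ of $v\cdot y$ for some $y\in Y$.
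\item[(ii)] Each $w_l$ has the sign of $v_l$. So $s_\pm(w)=w\cdot x^\pm$ for two fixed points $x^\pm\in B^n$, and $s_-(w)<s_+(w)$.
\item[(iii)] Each $\ell\in\Lambda$ has a constant non-zero sign at the data $(\theta|_Z,s_-(w),s_+(w))$.
\end{itemize}

Fix one point of $P$ and apply Theorem~\ref{th:shannon} to its arrangement \eqref{eq:far}. We obtain a chamber $\Gamma$ that is a translate of an open simplicial cone. For $z\in B^k\setminus Z$, the function $\theta(z)$ is unbounded on $\Gamma$ and avoids the values $s_\pm$. So either $\theta(z)-s_+$ or $s_--\theta(z)$ is positive on all of $\Gamma$; denote this expression by $\rho_z$. The chamber is defined by $q$ of these inequalities, say $\rho_{z_1},\dots,\rho_{z_q}>0$.

By the definition of $\Lambda$, for each $z\in B^k\setminus Z$ there is an identity
\[
\rho_z=\ell_z+\sum_{i=1}^q\mu_{z,i}\,\rho_{z_i},
\]
valid for all $\theta$ and $s_\pm$, where $\ell_z\in\Lambda\cup\{0\}$ and the constants $\mu_{z,i}$ are not all zero. Since $\rho_z>0$ on $\Gamma$, all $\mu_{z,i}\ge0$, and $\ell_z\ge0$ at the fixed point. By (iii), $\ell_z\ge0$ throughout $P$.

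Now impose on $w\cdot x-\theta(z)$ the conditions that all slacks and $\rho_{z_1},\dots,\rho_{z_q}$ be positive, with $s_\pm=w\cdot x^\pm$. Each condition prescribes a sign at one point of $B^{n+k}$. Their number is $\dim P+q=n+k+1$, and they can be satisfied. They imply $\rho_z>0$ for all $z\notin Z$. With (i) and (ii), this shows that $w\cdot x-\theta(z)$ vanishes nowhere on $B^{n+k}$. Observation~\ref{obs} completes the proof.
\end{proof}

The function $F$ determines the set of rows of $X$. Hence, for $N=n+k$,
\[
|\TT_N|\ge(1-o(1))\frac{2^{rn}}{r!}\ge\frac{2^{N^2-O(N)}}{N!}.
\]
Since $k$ is constant, this holds for all large $N$. By \eqref{eq:sch}, $|\HH_N|=O(2^{N^2}/N!)$. As $\TT_N$ is never empty, small $N$ are covered by increasing $C$. This proves the first two assertions of Theorem~\ref{th:main}.

\subsection{The upper bound}\label{sec:upper}

We view the arrangement of Section~\ref{sec:pre} on the unit sphere of $\R^{n+1}$, and put $\nu=\binom{2^n}{n}$. Call a vertex of the arrangement \emph{simple} if it lies on exactly $n$ hyperplanes. Call an $n$-subset of $B^n$ \emph{clean} if it is affinely independent and its affine hull contains no other point of $B^n$. Clean sets correspond to antipodal pairs of simple vertices.

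Take $n$ random points of $B^n$ and move the first to $0$ by negating variables. Corollary~\ref{cor:rows} with $d=1$ and (F2) show that only $o(\nu)$ of the $n$-subsets are not clean. So there are $(2-o(1))\nu$ simple vertices.

Choose an equator avoiding all vertices, identify each open hemisphere with $\R^n$ by central projection, and choose a generic linear height function on each. Every simple vertex is the lowest point of exactly one region of its hemisphere. By Schl\"afli's bound, only $o(\nu)$ chambers meet the equator. In view of \eqref{eq:sch}, it follows that $|\HH_n|=(2+o(1))\nu$, and that all but $o(\nu)$ chambers can be assigned distinct simple vertices of their own.

A simple vertex has $2n$ edges, two on each of $n$ great circles. Call it \emph{good} if fewer than $n$ of them end at non-simple vertices.

\begin{claim}\label{cl:two}
A good vertex belongs to at most two simplicial chambers.
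\end{claim}
\begin{proof}
Suppose that a good vertex $u$ belongs to three. On each of the $n$ circles through $u$, two of them share an edge at $u$. So some shared edge ends at a simple vertex. That vertex lies on only one hyperplane not containing the edge. Hence the two chambers sharing this edge have the same $n+1$ facet hyperplanes.

Take defining forms $\ell_0,\dots,\ell_n$ of these hyperplanes as coordinates, with $\ell_0(u)>0$. The two chambers are orthants in $\{\ell_0>0\}$ that differ in the sign of some $\ell_i$. Any other hyperplane $\sum_j\gamma_j\ell_j=0$ of the arrangement has $\gamma_0\ne0$, since $u$ is simple. It misses both orthants, so $\gamma_i=0$. Thus $2^n-1$ points of $B^n$ lie in an affine hyperplane, which is impossible for $n\ge2$.
\end{proof}

Consider an edge from a simple vertex to a non-simple one. The $n-1$ hyperplanes containing it, together with any further hyperplane through its non-simple end, give an $n$-set that is not clean. Each such set arises from at most $4n$ edges. So there are $o(n\nu)$ such edges, and only $o(\nu)$ simple vertices are not good.

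It follows that $o(n\nu)$ edges lead from a simple vertex to a vertex that is not good. Hence all but $o(\nu)$ simple vertices have at most $n/2$ edges of this kind. By the assignment above, all but $o(\nu)$ simplicial chambers therefore have at least $n/2$ good vertices. There are at most $2\nu$ good vertices, so Claim~\ref{cl:two} gives
\[
|\TT_n|\le\frac{8\nu}{n}+o(\nu)=o(|\HH_n|).
\]
This completes the proof of Theorem~\ref{th:main}.

\section{Conclusion and open problems}\label{sec:con}

We have shown that the threshold functions with minimum specification number contain all threshold functions as restrictions, and we have determined their number up to a factor $2^{O(n)}$. We have not given a structural description of $\TT_n$, which was asked for in \cite{L17}. Our results do constrain one. For instance, $\TT_n$ cannot be generated from finitely many functions by operations that add one variable at a time with only $2^{o(n)}$ choices at each step.

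The proportion $|\TT_n|/|\HH_n|$ lies between $2^{-Cn}$ and $o(1)$, and its order remains open. Is it at least $n^{-O(1)}$? Our method cannot show this, since each auxiliary variable costs a factor exponential in $n$.

It is also open whether $O(n\log n)$ in Theorem~\ref{th:univ} can be replaced by $O(n)$. The theorem gives this for functions with integer weights of size $2^{O(n)}$.

\end{document}
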